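\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=25mm]{geometry}
\newcommand{\mz}{M_Z}
\newcommand{\mh}{M_H}
\newcommand{\vn}{\vec n}
\newcommand{\sla}[1]{/\!\!\!#1}
\title{\bf QED corrections to the decay $H\to f_1\bar f_1 Z$:\\ photonic terms to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
In this paper we derive the photonic correction to the double differential width of the decay
$H\to f_1\bar f_1Z$ to all orders in $\alpha$. Here $f_1$ is a massless fermion, and no cuts
are applied to the radiation. The correction is expressed exactly through two quantities of
propagator type: the inclusive factor $R$ and the coefficient function $C_U$ of the unpolarized
Bjorken sum rule. The new element is a parity-even counterpart of the Crewther relation: the
longitudinal fraction of the width, measured along the fermion direction, equals $1-C_U$.
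It holds for any $Z$ polarization and any $HZZ$ or $HZ\gamma$ vertex.

As an application we obtain the photonic terms in closed form through ${\cal O}(\alpha^3)$.
We also give the ${\cal O}(\alpha^2)$ pair correction to the angular distribution for an
arbitrary pair spectrum. The first- and second-order terms agree with the direct calculations
in the literature.
\end{abstract}

\section{Introduction}

In this paper we consider the final state QED correction to $H\to f_1\bar f_1Z$ beyond one loop.
The fermion $f_1$ has charge $Q_f$. We denote by $s$ the squared invariant mass of the system
recoiling against the $Z$ boson. In the rest frame of that system, $\vartheta_f$ is the angle
between the fermion and the $Z$ line of flight. The expansion parameter is
\begin{equation}
a=\frac{\alpha Q_f^2}{4\pi}\,.
\end{equation}

The ${\cal O}(\alpha)$ correction to $d^2\Gamma/ds\,d\cos\vartheta_f$ was found analytically by
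Bardin {\it et al.}~\cite{SANC}. Complete one-loop results for $H\to4f$ are available
numerically~\cite{Prophecy}; see~\cite{Tomo} for recent studies of the angular coefficients.

Higher orders are known from $e^+e^-$ annihilation. Ravindran and van Neerven~\cite{RvN}
computed the distribution of the quark direction at second order (see also~\cite{CS}).
In a conformal theory its parity-odd part is fixed by the axial anomaly~\cite{HM}. This fact was
recently applied to $Z$ decays, with corrections included through third order~\cite{Anom}.
The unpolarized Higgs decay, however, depends only on the parity-even part. In the language of
charge correlators this part was treated at one loop in~\cite{RS}. The third-order transverse
and longitudinal coefficient functions reported in~\cite{He} refer to the sum of quark and
antiquark, whereas the difference is needed here. We know of no published third-order value for
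the even part, and of no all-order formula for it.

We obtain such a formula, Eq.~(\ref{main}), and from it the photonic third-order term.
The argument follows Crewther's idea~\cite{Crewther} of comparing a conformal three-point
function with its short-distance limit. For the energy flux, a connection of this kind between
collider observables and deep inelastic scattering was developed in~\cite{HM,KKPZ}.

Section~\ref{basis} defines the observable and reduces it to three helicity weights.
Their photonic part is derived in section~\ref{photonic}, and pair emission is treated in
section~\ref{pairs}. Section~\ref{results} contains the explicit coefficients and the comparison
with earlier calculations. Section~\ref{fourf} deals with $H\to4f$ and with the limits of the
result.

\section{Amplitude Basis, Helicity Weights\label{basis}}

\subsection{Introduction}

We use the metric $(+,-,-,-)$. Let $X$ be the recoiling system and $q$ its momentum, $q^2=s$.
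The amplitudes under consideration are
\begin{equation}
{\cal A}=\sum_{\chi=\pm}V_\chi^\mu\,\langle X|\bar\psi\gamma_\mu P_\chi\psi|0\rangle\,,
\qquad P_\chi=\tfrac12(1+\chi\gamma_5)\,.
\label{amp}
\end{equation}
The vector $V_\chi$ contains the Higgs vertex, the boson propagator and the fermion coupling.
For the tree level vertex
\begin{equation}
V^\mu_\chi\propto\frac{(v_f-\chi a_f)\,\varepsilon_Z^{*\mu}}{s-\mz^2+i\mz\Gamma_Z}\,,\qquad
a_f=I_f^{(3)},\quad v_f=I_f^{(3)}-2Q_fs_W^2\,.
\label{Vborn}
\end{equation}
The QED corrections to the matrix element in Eq.~(\ref{amp}) form a gauge invariant set.
At one loop it is the QED part of~\cite{SANC}.

We call a contribution to $|{\cal A}|^2$ {\em non-singlet} if both currents lie on one fermion
trace. We call it {\em photonic} if, in addition, there is no other fermion trace.
Only non-singlet terms are considered. In these the two chiralities do not interfere.

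\subsection{The fermion direction}

From ${\cal O}(\alpha^2)$ on, $X$ may contain four or more fermions, so the fermion direction
needs a definition. We follow the fermion number created at the vertex. Introduce three copies
$\psi_A,\psi_B,\psi_C$ of the field and the conserved currents
\begin{equation}
J_\mu=\bar\psi_A\gamma_\mu P_\chi\psi_B\,,\qquad
N_\mu=\bar\psi_A\gamma_\mu\psi_A-\bar\psi_C\gamma_\mu\psi_C\,.
\label{currents}
\end{equation}
The current $J$ generates precisely the non-singlet diagrams. Loops without a current insertion
are counted with the physical fermion content, and are dropped in the photonic part.
A state whose particles have directions $\vn_i$ and $N$-charges $N_i$ receives the weight
\begin{equation}
w_X(\vn)=\sum_{i\in X}N_i\,\delta^2(\vn-\vn_i)\,,\qquad \int d\Omega\;w_X(\vn)=1\,.
\label{weight}
\end{equation}

For $X=f_1\bar f_1+{}$photons this is the direction of the fermion, as in~\cite{SANC}.
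Particles on a separate trace cancel between the copies $A$ and $C$. The distribution is the
one-point flux of a conserved charge and is infrared and collinear safe~\cite{RS}. It is given by
the first moments of the non-singlet coefficient functions for fermion minus antifermion.

\subsection{Helicity weights and the double differential width}

In the rest frame of $q$ the time component of $\langle X|J_\mu|0\rangle$ vanishes. Define
\begin{equation}
W_{ij}(\vn)=\sum_X(2\pi)^4\delta^4(q-p_X)\,w_X(\vn)\,
\langle0|J_i^\dagger|X\rangle\langle X|J_j|0\rangle\,.
\label{W}
\end{equation}
This tensor is invariant under rotations about $\vn$. It is therefore diagonal in the basis
$\vec e_m$ of polarization vectors with spin projection $m=0,\pm1$ on $\vn$:
\begin{equation}
V^{i*}V^jW_{ij}(\vn)=W_{\rm B}\,\frac{3}{4\pi}\sum_{\sigma=+,0,-}
h_\sigma\,\bigl|\vec e^{\;*}_{\sigma\chi}\cdot\vec V\bigr|^2 .
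\label{hdef}
\end{equation}
Here $W_{\rm B}\delta_{ij}$ is the Born tensor integrated over $\vn$. By parity the
{\em helicity weights} $h_\sigma$ do not depend on $\chi$. At the Born level $h_+=1$ and
$h_0=h_-=0$. Integration over $\vn$ gives
\begin{equation}
h_++h_0+h_-=R\,,
\label{sum}
\end{equation}
where $R$ is the correction factor of the inclusive rate.

Let $\lambda=\lambda(\mh^2,\mz^2,s)$ be the K\"all\'en function. The $Z$ boson moves along
$\hat z$ with squared three-momentum $\lambda/4s$, so that
\begin{equation}
\sum_{\rm pol}\varepsilon_Z^i\varepsilon_Z^{j*}
=\delta^{ij}+\frac{\lambda}{4s\mz^2}\,\hat z^i\hat z^j .
\end{equation}
Since $|\vec e_\pm\cdot\hat z|^2=\frac12\sin^2\vartheta_f$ and
$|\vec e_0\cdot\hat z|^2=\cos^2\vartheta_f$, the vertex (\ref{Vborn}) gives
\begin{equation}
\frac{d^2\Gamma}{ds\,d\cos\vartheta_f}=K\Bigl\{
(h_++h_-)\bigl(8s\mz^2+\lambda\sin^2\vartheta_f\bigr)
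+h_0\bigl(8s\mz^2+2\lambda\cos^2\vartheta_f\bigr)\Bigr\},
\end{equation}
with the Born normalization of~\cite{SANC},
\begin{equation}
K=\frac{G_F^2\,(v_f^2+a_f^2)\,\mz^4\sqrt\lambda}
{128\pi^3\mh^3\,\bigl|s-\mz^2+i\mz\Gamma_Z\bigr|^2}\,.
\end{equation}
Using Eq.~(\ref{sum}), we rewrite the width as
\begin{equation}
\frac{d^2\Gamma}{ds\,d\cos\vartheta_f}
=(R-3h_0)\,\frac{d^2\Gamma^{\rm Born}}{ds\,d\cos\vartheta_f}
+2h_0\,K\bigl(\lambda+12s\mz^2\bigr).
\label{width}
\end{equation}

\section{Photonic corrections to all orders\label{photonic}}

\subsection{Known results used in the derivation\label{inputs}}

The central object is the photonic part of the three-point function
\begin{equation}
G_{\mu\rho\nu}(x,y)=\langle J_\mu^\dagger(x)\,N_\rho(y)\,J_\nu(0)\rangle\,.
\end{equation}
All equalities below hold order by order in $a$. We rely on four published results.
\begin{enumerate}
\item[(A)] In massless QED without internal fermion loops the charge is not renormalized.
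Correlators of non-singlet currents at distinct points are then conformally covariant, each
current being a conserved primary of dimension three~\cite{Crewther,Conf}.

\item[(B)] In four dimensions the conformal three-point functions of three conserved vector
currents at distinct points form a linear space of dimension three. Two structures are
parity-even and one is parity-odd. No permutation symmetry is assumed in this
count~\cite{Count}.

\item[(C)] The weighted sum (\ref{W}) is the expectation value of a flux
operator~\cite{HM,RS,Flux}:
\begin{equation}
W_{ij}(\vn)=\int d^4x\,e^{iqx}\lim_{r\to\infty}r^2\int_0^\infty dt\;
\langle0|J_i^\dagger(x)\;\vn\cdot\vec N(t,r\vn)\;J_j(0)|0\rangle\,.
\label{flux}
\end{equation}
The Wightman function in the integrand is the analytic continuation of $G$ from distinct
Euclidean points. Thus $W$ depends linearly on $G$, and contact terms do not enter.

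\item[(D)] Under the conditions of (A), the Crewther relation $R\,C_P=1$
holds~\cite{Crewther,Conf}. Here $C_P$ is the non-singlet coefficient function common to the
Gross--Llewellyn Smith and polarized Bjorken sum rules.
\end{enumerate}
Result (D) serves only to separate $h_+$ from $h_-$. It is not needed for Eq.~(\ref{width}).

\subsection{A basis of free correlators}

We realize the currents (\ref{currents}) in three free theories:
\begin{itemize}
\item $G^+$ is the correlator for free fermions;
\item $G^-$ is the same correlator with $P_\chi$ replaced by $P_{-\chi}$;
\item $G^0$ is twice the correlator of the corresponding Noether currents of free complex
scalars $\phi_A,\phi_B,\phi_C$.
\end{itemize}
The current two-point function of a complex scalar is one half of that of a Weyl fermion.
With the factor two, all three models have the same two-point function,
\begin{equation}
\Pi^{\alpha\rho}(y)\propto\frac1{(y^2)^3}
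\Bigl(g^{\alpha\rho}-2\,\frac{y^\alpha y^\rho}{y^2}\Bigr).
\label{Pi}
\end{equation}

In each model $J$ creates exactly two particles. They are back to back, and the one of type $A$
moves along $\vn$. The angular momentum along $\vn$ is the difference of their helicities.
It equals $\chi$ for $G^+$, $-\chi$ for $G^-$ and $0$ for $G^0$. Hence the model $G^\sigma$
contributes only to $h_\sigma$, and by Eq.~(\ref{sum}) its contribution is one.

In particular the three correlators are linearly independent. By (B) they form a basis, and by
(A) the interacting correlator is a combination of them with constant coefficients.
Applying the linear map (\ref{flux}) shows that these coefficients are the helicity weights:
\begin{equation}
G=h_+G^++h_0\,G^0+h_-G^- .
\label{decomp}
\end{equation}

\subsection{The short-distance limit}

We now evaluate Eq.~(\ref{decomp}) for $|x|\ll|y|$. By conformal symmetry, only vector primaries
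of dimension three and their derivatives have a non-zero two-point function with $N_\rho$.
The derivatives are suppressed by powers of $|x|/|y|$. In the expansion of
$J^\dagger_\mu(x)J_\nu(0)$ these primaries are the chiral number currents of $A$ and $B$ and the
flavour singlet currents. Of these, only $J_A^\alpha=\bar\psi_A\gamma^\alpha P_\chi\psi_A$
correlates with $N$, because the others are even under $A\leftrightarrow C$.

The correlator $\langle J_A^\alpha N^\rho\rangle$ consists of the same single-trace diagrams as
$\langle J^\dagger J\rangle$. By (A) it is a constant multiple of $\Pi^{\alpha\rho}$.
Its spectral density is the inclusive rate, so the constant is $R$. Therefore
\begin{equation}
G_{\mu\rho\nu}\to R\;C_{\mu\nu\alpha}(x)\,\Pi^\alpha{}_\rho(y)\,,\qquad
G^\sigma_{\mu\rho\nu}\to C^\sigma_{\mu\nu\alpha}(x)\,\Pi^\alpha{}_\rho(y)\,,
\end{equation}
where $C$ and $C^\sigma$ are the Wilson coefficients of the $A$-number current in the
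respective theories. In the scalar model the factor two has gone into $\Pi$.
The matrix (\ref{Pi}) is invertible, so Eq.~(\ref{decomp}) implies
\begin{equation}
R\;C_{\mu\nu\alpha}=\sum_\sigma h_\sigma\,C^\sigma_{\mu\nu\alpha}\,.
\label{opeeq}
\end{equation}

These coefficients are homogeneous of degree $-3$ in $x$ and hence locally integrable.
Their Fourier transforms need no subtraction, and Eq.~(\ref{opeeq}) holds also at spacelike
momentum $q$. Up to a constant factor common to all four theories, the Ward identities read
$q^\mu C_{\mu\nu\alpha}=g_{\nu\alpha}$ and $q^\nu C_{\mu\nu\alpha}=g_{\mu\alpha}$.
They leave two free parameters:
\begin{equation}
C_{\mu\nu\alpha}(q)=\frac1{q^2}\Bigl[g_{\mu\alpha}q_\nu+g_{\nu\alpha}q_\mu
-C_U\,g_{\mu\nu}q_\alpha+(C_U-1)\frac{q_\mu q_\nu q_\alpha}{q^2}
+i\chi\,C_P\,\epsilon_{\mu\nu\alpha\beta}q^\beta\Bigr].
\label{ope}
\end{equation}
We fix the sign of $\epsilon$ so that $C_P=1$ at the Born level.

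Equation~(\ref{ope}) is the spin-one term in the product of two charged currents, which defines
the sum rules of neutrino scattering. The $\epsilon$ structure gives the first moment of $F_3$,
so $C_P$ is the function in (D). The $g_{\mu\nu}$ structure gives the first moment of $F_1$,
so $C_U$ is the coefficient function of the unpolarized Bjorken sum rule~\cite{Bj},
\begin{equation}
\int_0^1dx\,\bigl(F_1^{\bar\nu p}-F_1^{\nu p}\bigr)=C_U\,.
\end{equation}
Its photonic part consists of the terms $(C_F\alpha_s/4\pi)^n\to a^n$.

The free coefficients follow from forward scattering on a massless particle of momentum $p$,
for which $\langle J_A^\alpha\rangle=2p^\alpha$. The terms linear in $p$ are
\begin{align}
\frac{{\rm Tr}\bigl[P_{\pm\chi}\,\sla p\,\gamma_\nu(\sla p+\sla q)\gamma_\mu\bigr]}{(p+q)^2}
&\to\frac2{q^2}\Bigl[p_\mu q_\nu+p_\nu q_\mu-g_{\mu\nu}\,p\cdot q
\pm i\chi\,\epsilon_{\mu\nu\alpha\beta}p^\alpha q^\beta\Bigr],
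\nonumber\\
\frac{(2p+q)_\mu(2p+q)_\nu}{(p+q)^2}
&\to\frac2{q^2}\Bigl[p_\mu q_\nu+p_\nu q_\mu-\frac{q_\mu q_\nu}{q^2}\,p\cdot q\Bigr].
\end{align}
Thus $(C_U,C_P)=(1,\pm1)$ for $G^\pm$ and $(0,0)$ for $G^0$. Comparing the $g_{\mu\nu}$ and
$\epsilon$ structures in Eq.~(\ref{opeeq}), we find
\begin{equation}
h_++h_-=R\,C_U\,,\qquad h_+-h_-=R\,C_P\,.
\label{two}
\end{equation}
The first two terms of Eq.~(\ref{ope}) reproduce Eq.~(\ref{sum}).

\subsection{The all-order result}

Equations (\ref{sum}) and (\ref{two}), together with (D), determine all three photonic weights:
\begin{equation}
\boxed{\;h_0=R\,(1-C_U)\,,\qquad h_\pm=\tfrac12\bigl(R\,C_U\pm1\bigr)\,.\;}
\label{main}
\end{equation}
The consequence $h_+-h_-=1$ is the known anomaly relation~\cite{HM,Anom}. The new statement is
$h_0/R=1-C_U$. Inserting it into Eq.~(\ref{width}), we obtain, to all orders,
\begin{equation}
\frac{d^2\Gamma^{\rm phot}}{ds\,d\cos\vartheta_f}
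=R\,\Bigl[(3C_U-2)\,\frac{d^2\Gamma^{\rm Born}}{ds\,d\cos\vartheta_f}
+2\,(1-C_U)\,K\bigl(\lambda+12s\mz^2\bigr)\Bigr].
\label{mainwidth}
\end{equation}

\section{Bremsstrahlung of photons and pairs\label{pairs}}

Fermion loops break conformal symmetry and must be added separately. We use the dispersive
method, which was applied to fragmentation functions in~\cite{Disp}. Two-particle states
contribute only to $h_+$. For $h_0$ and $h_-$ it is therefore enough to compute the real
emission of a photon with $k^2=\xi s$.

\subsection{Emission of a massive photon}

Let $p$ and $\bar p$ be the fermion and antifermion momenta, and put
\begin{equation}
x=\frac{2p\cdot q}{s}\,,\qquad z=\frac{(p+k)^2}{s}\,,\qquad b=z-\xi\,,\qquad r=q-\frac px\,.
\end{equation}
The vector $r$ is lightlike, and
\begin{equation}
2p\cdot k=bs,\qquad 2p\cdot\bar p=(x-b)s,\qquad 2r\cdot p=xs,\qquad
2r\cdot\bar p=\frac{b-xz}{x}\,s\,.
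\end{equation}
The physical region is $b\le x\le b/z$, $\xi\le z\le1$.

For the longitudinal polarization of the current we may use $e^\mu=2p^\mu/(x\sqrt s)$, since the
term along $q$ drops out. The transverse polarization which is forbidden at the Born level is
$e^\mu=\langle p|\gamma^\mu|r]/(\sqrt2\,[rp])$. In both cases $\langle p|\sla e=0$, so emission
from the antifermion does not contribute. Also, in both cases $\sla e\,|\bar p]=c\,|p\rangle$,
with
\begin{equation}
|c_0|^2=\frac{4(x-b)}{x^2}\,,\qquad
|c_-|^2=2\,\frac{r\cdot\bar p}{r\cdot p}=\frac{2(b-xz)}{x^2}\,.
\end{equation}
Without the charge factor, the remaining diagram and its square are
\begin{equation}
{\cal M}^\alpha=c\;\frac{\langle p|\gamma^\alpha\sla k|p\rangle}{zs}\,,\qquad
-{\cal M}^\alpha{\cal M}^*_\alpha=\frac{2b^2}{z^2}\,|c|^2 .
\end{equation}

The squared Born amplitude, summed over polarizations, is $2s$. The ratio of the three-body and
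two-body phase spaces is $s\,dx\,dz/16\pi^2$. Hence, for $\sigma=0,-$,
\begin{equation}
h_\sigma=2a\,F_\sigma(\xi)\,,\qquad
F_\sigma(\xi)=\int_\xi^1dz\,\frac{b^2}{z^2}\int_b^{b/z}dx\,\frac{|c_\sigma|^2}{2}
=\int_\xi^1dz\,\Bigl(1-\frac\xi z\Bigr)^2g_\sigma(z)\,,
\label{Fint}
\end{equation}
where
\begin{equation}
g_0(z)=2(z-1-\ln z)\,,\qquad g_-(z)=1-z+z\ln z\,.
\end{equation}
The last integration gives
\begin{align}
F_0(\xi)&=1-8\xi+7\xi^2-2\xi(2+\xi)\ln\xi-2\xi\ln^2\xi\,,
\nonumber\\
F_-(\xi)&=\frac14+4\xi-\frac{17}4\xi^2+\xi\Bigl(2+\frac52\xi\Bigr)\ln\xi
-\frac12\xi^2\ln^2\xi\,.
\label{F}
\end{align}
At $\xi=0$ we obtain the one-loop weights $h_0=2a$ and $h_-=a/2$.

\subsection{Pair corrections}

The weight (\ref{weight}) does not resolve a secondary pair. Integrating over the pair therefore
gives the usual spectral factor $(\alpha/3\pi)R_\gamma(k^2)\,dk^2/k^2$. Here $R_\gamma$ is the
one-photon annihilation cross section into leptons or hadrons, in units of $4\pi\alpha^2/3k^2$.
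The self energy of a real photon is absorbed by taking $\alpha=\alpha(0)$. Thus
\begin{equation}
h_\sigma^{\rm pair}=2a\,\frac{\alpha}{3\pi}\int_0^s\frac{dk^2}{k^2}\,
R_\gamma(k^2)\,F_\sigma\Bigl(\frac{k^2}{s}\Bigr),\qquad\sigma=0,-\,.
\label{pair}
\end{equation}
Both weights start at ${\cal O}(\alpha)$, so the ratios $h_\sigma/R$ at second order require $R$
only at first order. Equations (\ref{main}) and (\ref{pair}) therefore give the complete
non-singlet ${\cal O}(\alpha^2)$ correction to the normalized angular distribution.

For massless pairs the vacuum polarization chain can be treated in every order by the method
of~\cite{BBB}. For $u<0$, the substitution $\xi=zt$ in Eq.~(\ref{Fint}) yields
\begin{equation}
M_\sigma(u)\equiv-u\int_0^1d\xi\,\xi^{-u-1}F_\sigma(\xi)
=\frac{2}{(1-u)(2-u)}\int_0^1dz\,z^{-u}g_\sigma(z)\,,
\end{equation}
that is,
\begin{equation}
M_0(u)=\frac4{(1-u)^3(2-u)^2}\,,\qquad M_-(u)=\frac2{(1-u)^2(2-u)^3}\,.
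\end{equation}
Now let $\alpha$ be the $\overline{\rm MS}$ coupling at $\mu^2=s$, and put
$a_l=(\alpha/4\pi)\sum_iQ_i^2$, with the sum over loop fermions and their colours.
A chain of $n$ loops multiplies the photon propagator by
$(-\frac43a_l\,\partial_u)^n\,e^{5u/3}(-k^2/s)^{-u}$ at $u=0$. For $-1<u<0$,
\begin{equation}
\frac{(-k^2/s)^{-u}}{k^2}=-\frac{\sin\pi u}{\pi}\int_0^\infty
\frac{d\xi\;\xi^{-u-1}}{k^2-\xi s}\,.
\end{equation}
The terms of order $a\,a_l^n$ are therefore
\begin{equation}
h_\sigma^{\rm chain}=2a\sum_{n\ge0}\Bigl(-\frac43a_l\Bigr)^n\frac{d^n}{du^n}
\Bigl[e^{5u/3}\,\frac{\sin\pi u}{\pi u}\,M_\sigma(u)\Bigr]_{u=0}.
\end{equation}
Explicitly,
\begin{align}
h_0^{\rm chain}&=a\Bigl[2-\frac{136}9\,a_l
+\Bigl(\frac{10256}{81}-\frac{32\pi^2}{27}\Bigr)a_l^2+\dots\Bigr],
\nonumber\\
h_-^{\rm chain}&=a\Bigl[\frac12-\frac{31}9\,a_l
+\Bigl(\frac{2120}{81}-\frac{8\pi^2}{27}\Bigr)a_l^2+\dots\Bigr].
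\label{chain}
\end{align}

\section{Explicit results and comparison\label{results}}

\subsection{Photonic terms through third order}

The photonic parts of $R$~\cite{Rref} and $C_U$~\cite{Bj} are
\begin{align}
R&=1+3a-\frac32a^2-\frac{69}2a^3+{\cal O}(a^4)\,,
\nonumber\\
1-C_U&=2a-11a^2+\bigl(313+752\zeta_3-1120\zeta_5\bigr)a^3+{\cal O}(a^4)\,.
\end{align}
Equation~(\ref{main}) then gives
\begin{align}
h_0&=2a-5a^2+\bigl(277+752\zeta_3-1120\zeta_5\bigr)a^3+{\cal O}(a^4)\,,
\nonumber\\
h_-=h_+-1&=\frac12a+\frac74a^2
-\Bigl(\frac{623}4+376\zeta_3-560\zeta_5\Bigr)a^3+{\cal O}(a^4)\,.
\label{third}
\end{align}
The third-order coefficients are $19.588$ and $-27.044$. They are also the $C_F^3$ coefficients
of the corresponding QCD corrections. Through this order the width reads
\begin{align}
\frac{d^2\Gamma^{\rm phot}}{ds\,d\cos\vartheta_f}
={}&\Bigl[1-3a+\frac{27}2a^2
-\Bigl(\frac{1731}2+2256\zeta_3-3360\zeta_5\Bigr)a^3\Bigr]
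\frac{d^2\Gamma^{\rm Born}}{ds\,d\cos\vartheta_f}
\nonumber\\
&+\Bigl[4a-10a^2+\bigl(554+1504\zeta_3-2240\zeta_5\bigr)a^3\Bigr]
K\bigl(\lambda+12s\mz^2\bigr).
\label{final}
\end{align}
For charged leptons $a=5.807\cdot10^{-4}$, and the successive terms of $h_0$ are
$1.16\cdot10^{-3}$, $-1.7\cdot10^{-6}$ and $3.8\cdot10^{-9}$.

\subsection{Comparison at first order}

The first-order terms of Eq.~(\ref{third}) coincide with the direct result (\ref{F}) at $\xi=0$.

In~\cite{SANC}, the Born-like parts of the virtual, soft and hard contributions add up to
$(-2+1+\frac14)\,\alpha Q_f^2/\pi=-3a$. The rest of the hard contribution is
$4aK(\lambda+12s\mz^2)$, once the overall factor $v_f^2+a_f^2$ is supplied. Both agree with
Eq.~(\ref{final}). The printed total in~\cite{SANC} has $1$ instead of $-\frac34$ as the
coefficient of $\alpha Q_f^2/\pi$ in the Born-like term. This is a misprint: only $-\frac34$
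integrates to the factor $1+3\alpha Q_f^2/4\pi$ given there.

\subsection{Comparison at second order}

The functions of~\cite{RvN} are $f_T=h_++h_-$, $f_L=h_0$ and $f_A=h_+-h_-$. They were obtained
by integrating two-loop timelike coefficient functions, with no use of conformal symmetry.
Table~\ref{tab} shows complete agreement.

\begin{table}[h]
\centering
\begin{tabular}{||c|c|c|c||}
\hline
Quantity & Order & This work & Ref.~\cite{RvN}\\
\hline
$f_L$ & $a^2$ & $6-11=-5$ & $-5$\\
$f_T$ & $a^2$ & $-3/2+5=7/2$ & $7/2$\\
$f_A$ & $a^2$ & $0$ & $0$\\
\hline
$f_L$ & $a\,a_l$ & $-136/9$ & $-136/9$\\
$f_T-f_A$ & $a\,a_l$ & $-62/9$ & $-62/9$\\
\hline
\end{tabular}
\caption{Second-order coefficients from Eqs.~(\ref{main}) and (\ref{chain}), compared with the
$C_F^2$ and $C_FT_Fn_f$ terms of~\cite{RvN}.\label{tab}}
\end{table}

The non-abelian terms provide one more test, since Eq.~(\ref{main}) should also hold in QCD when
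the $\beta$ function vanishes. With $a_s=\alpha_s/4\pi$, the coefficients of $C_Fa_s^2$
are~\cite{RvN,Bj}
\begin{equation}
f_L:\ -5C_F+\frac{380}9C_A-\frac{136}9T_Fn_f\,,\qquad
1-C_U:\ -11C_F+\frac{182}9C_A-\frac{64}9T_Fn_f\,.
\end{equation}
It follows that
\begin{equation}
f_L-R\,(1-C_U)=6\,C_F\Bigl(\frac{11}3C_A-\frac43T_Fn_f\Bigr)a_s^2+{\cal O}(a_s^3)\,,
\end{equation}
which is indeed proportional to the first coefficient of the $\beta$ function.

\section{Polarized $Z$ boson and the decay $H\to4f$\label{fourf}}

The weights $h_\sigma$ do not depend on $V_\chi$. Let $\vec S$ be the spin-one matrices.
The projectors on $m=\pm1$ are $\frac12(1-\vn\,\vn^T\pm\vec S\cdot\vn)$, and the projector on
$m=0$ is $\vn\,\vn^T$. The matrix in Eq.~(\ref{hdef}) is therefore
\begin{equation}
\sum_\sigma h_\sigma\,\vec e_{\sigma\chi}\vec e^{\;\dagger}_{\sigma\chi}
=\frac{\kappa_0}3+\frac{\chi\,\kappa_1}2\,\vec S\cdot\vn
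-\frac{\kappa_2}2\Bigl(\vn\,\vn^T-\frac13\Bigr),
\end{equation}
with $\kappa_0=R$, $\kappa_1=h_+-h_-$ and $\kappa_2=R-3h_0$. Photonic corrections thus multiply
the multipoles of rank $0$, $1$ and $2$ in the fermion direction by
\begin{equation}
\kappa_0=R\,,\qquad\kappa_1=1\,,\qquad\kappa_2=R\,(3C_U-2)\,,
\end{equation}
and generate no higher multipoles. This holds for each $Z$ polarization, for the loop-induced
$HZ\gamma^*$ vertex and for anomalous couplings. In the single resonance approximation to
$H\to4f$ used in~\cite{SANC}, the two fermion lines radiate independently. The multipole of
ranks $(l_1,l_2)$ is then multiplied by $\kappa_{l_1}\kappa_{l_2}$, with each angle defined in
the rest frame of the corresponding fermion--photon system.

Finally, we list what these results do not cover.
\begin{itemize}
\item The third order is not complete. We have its photonic and two-loop-chain parts, but not
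the terms with one additional fermion loop. For light leptons these are enhanced by the running
of $\alpha$ and may exceed the photonic term.
\item An explicit fourth-order term needs the $C_F^4$ coefficient of $C_U$. To our knowledge
$C_U$ has been computed at this order only for $SU(3)$~\cite{Four}.
\item Singlet diagrams, electroweak boxes, photon exchange between different fermion lines and
power corrections in the fermion mass are not included.
\item Beyond first order the even part refers to the definition (\ref{weight}). Other ways of
counting events with identical fermions give different results (see~\cite{CS}), as do cuts on
the photons.
\end{itemize}

\end{document}
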